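\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf{1}}

\begin{document}

\title[Subharmonic functions of general Markov processes]{Choquet theory for the non-negative subharmonic functions of a general Markov process}
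\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extreme rays of the cone of non-negative subharmonic functions are determined for a general Borel right process. A function $g$ spans such a ray if and only if it is a minimal harmonic function of the process killed when $g(X)$ or its left limit vanishes. If there is a reference measure, every non-negative subharmonic function is a mixture of these functions, and the killing times in the mixture can be chosen nested. No transience, duality, continuity of paths or harmonic majorant is required. Without a reference measure there may be no extreme rays at all. For Hunt processes with polar points, the representing measure is unique exactly when the function is harmonic where it is positive. These results extend \c{C}etin's representation theorem for one-dimensional diffusions.
\end{abstract}
\maketitle

\section{Introduction}
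Under an absolute continuity hypothesis, the excessive functions of a Markov process are mixtures of minimal ones (see, e.g., \cite{Duncan,Dynkin72}). Far less is known about non-negative subharmonic functions, the \emph{defective} functions of Dellacherie and Meyer \cite{DM}. Such a function need not have a harmonic majorant. Even when it has one, the Riesz decomposition ignores the constraint of non-negativity and does not reveal the extreme rays.

\c{C}etin \cite{Cetin} treated regular diffusions on an interval. If $s$ is the scale function, Theorems 3.1 and 3.2 of \cite{Cetin} express every non-negative subharmonic function as a mixture of
\begin{equation}\label{e:oned}
1,\qquad (s(\cdot)-s(y))^+,\qquad (s(y)-s(\cdot))^+ .
\end{equation}
The proof rests on the equivalence of subharmonicity and convexity in $s$. It is also noted in \cite{Cetin} that these kernels give submartingales of class $\Sigma$, and suggested that the resulting link with last passage times may be useful in higher dimensions.

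The present paper obtains the representation for general Markov processes. It covers, for instance, Brownian motion on any domain of $\bbR^d$, stable processes, space-time Brownian motion, and irreducible Markov chains on countably infinite sets. The contributions are as follows.

\subsection{Minimal subharmonic functions}
Theorem \ref{t:minimal} shows that $g$ spans an extreme ray if and only if it is a minimal harmonic function of $X$ killed when $g(X)$ or $g(X)_-$ first vanishes. Thus class $\Sigma$ is forced by minimality on every state space. For Brownian motion, a continuous subharmonic $g\geq0$ is minimal exactly when $\{g>0\}$ is connected and $g$ is a minimal harmonic function there in the sense of Martin. The left limit cannot be omitted in general (Example \ref{x:heat}).

\subsection{Layers and the Choquet representation}
Assume that $X$ has a reference measure. Theorem \ref{t:layering} cuts an arbitrary non-negative subharmonic $g$ into an increasing family of \emph{layers}. Theorem \ref{t:main} shows that each such family determines exactly one representation
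\[
g(x)=\int k_z(x)\,\nu(dz)\qquad\text{for every }x,
\]
with minimal $k_z$. The killing times attached to the $k_z$ are nested, as are the half-lines $(y,\infty)$ in \eqref{e:oned}. The reference measure cannot be dispensed with: Example \ref{x:none} gives a jump process whose cone contains the constants and has no extreme ray.

\subsection{Uniqueness}
For monotone functions on an interval the representation is unique \cite[Proposition 3.1]{Cetin}. Theorem \ref{t:unique} shows that this depends on the process hitting points. For a Hunt process with polar points, $g$ has a unique representing measure if and only if it is harmonic where it is positive.

\subsection{Connections to earlier work}
Several ideas below come from elsewhere. Differentiating a family of optimal stopping problems in a parameter is the method of Bank and El Karoui \cite{BE}. El Karoui and F\"ollmer \cite{EF} brought it into potential theory, and F\"ollmer and Knispel \cite{FK} used it to write potentials, under regularity conditions, as expected suprema. After an $h$-transform, their formula is essentially the layer decomposition of a function that has a harmonic majorant. Here the majorant and the regularity conditions are removed.

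The passage from layers to minimal functions follows Dynkin's method of sufficient statistics \cite{Dynkin78}, and the compactness argument for excessive functions is in the manner of Mokobodzki (see \cite{DM}). Section \ref{s:minimal} uses the multiplicative decomposition of It\^o and Watanabe \cite{IW}, as does \cite{Cetin}. For class $\Sigma$, its last passage formula and the associated path measures, see \cite{Nik,CNP,NN}. A version with left limits appears in \cite{EMM}. The Martin theory of a fixed finely open subset of $\bbR^d$ is developed in \cite{EKF}.

Section \ref{s:prelim} fixes the setting. Section \ref{s:minimal} identifies the minimal functions, Section \ref{s:choquet} proves the representation, and Section \ref{s:unique} treats uniqueness. Section \ref{s:conc} concludes. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{s:prelim}
Let $X=(\Omega,\cF,\cF_t,X_t,\theta_t,P^x)$ be a Borel right process on a Lusin space $\bfE$, with lifetime $\zeta$ (see \cite{BG,Sharpe}). Functions are universally measurable and vanish at the cemetery. Since subharmonicity is a local notion, fix open sets $U_1\subset U_2\subset\cdots$ whose exit times $\tau_n:=\inf\{t\geq0:X_t\notin U_n\}$ satisfy
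\[
\tau_n<\infty\quad\text{and}\quad\tau_n\uparrow\zeta\qquad\text{a.s.}
\]
Put $\tau_0:=0$. In the usual examples $(U_n)$ is an exhaustion by relatively compact sets.

Write $H_nf(x):=E^x[f(X_{\tau_n})]$. Let $(P^n_t)$ and $(V_n^\alpha)$ be the semigroup and resolvent of $X$ killed at $\tau_n$. A function $q\geq0$ on $U_n$ is \emph{$n$-supermedian} if $P^n_tq\leq q$ for all $t$, and \emph{$n$-excessive} if moreover $P^n_tq\uparrow q$ as $t\downarrow0$. The following standard facts are used freely.
\begin{itemize}
\item An $n$-excessive function is nearly Borel and finely continuous on $U_n$.
\item A nearly Borel function is finely continuous if and only if it is a.s.\ right continuous along the paths.
\item If $f\geq0$, then $H_nf$ is $n$-excessive on $U_n$.
\item If $q$ is $n$-supermedian, its \emph{regularisation} $\lim_{\alpha\to\infty}\alpha V^\alpha_nq\leq q$ is $n$-excessive.
\end{itemize}

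\begin{definition}
A finite function $g$ is \emph{subharmonic in $U_n$} if $g(X^{\tau_n})$ is a right continuous, uniformly integrable $P^x$-submartingale for every $x$. The cone of non-negative functions that are subharmonic in every $U_n$ is denoted by $\cS$. One writes $u\prec g$ if $u$ and $g-u$ belong to $\cS$. A non-zero $g\in\cS$ is \emph{minimal} if every $u\prec g$ is a multiple of $g$.
\end{definition}
For a one-dimensional diffusion this is the cone studied in \cite{Cetin}. For Brownian motion on a domain it is the cone of classical non-negative subharmonic functions.

If $v\geq0$ and $v(X^{\tau_n})$ is right continuous, set
\[
R^v_{n,\eps}:=\tau_n\wedge\inf\{t\geq0:v(X_t)\leq\eps\},\qquad \iota_n(v):=\inf_{t\leq\tau_n}v(X_t).
\]

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item A finite $f\geq0$ with $H_nf<\infty$ is subharmonic in $U_n$ if and only if $H_nf-f$ is $n$-excessive. In particular, members of $\cS$ are nearly Borel and finely continuous.
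\item Let $g\in\cS$ and $0\leq f\leq g$. If $H_nf-f$ and $H_n(g-f)-(g-f)$ are $n$-supermedian for every $n$, then $f\prec g$.
\item Suppose $v\geq0$ and $w\leq Cv$ for a constant $C$. Suppose also that $v(X^{\tau_n})$ and $w(X^{\tau_n})$ are right continuous and that the latter is of class (D). If $w(X)$ stopped at $R^v_{n,\eps}$ is a $P^x$-submartingale for all $x$ and $\eps>0$, then $w^+$ is subharmonic in $U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The process $H_nf(X^{\tau_n})$ is a right continuous, uniformly integrable martingale with terminal value $f(X_{\tau_n})$. Both conditions therefore say that $(H_nf-f)(X_t)\chf_{\{t<\tau_n\}}$ is a non-negative right continuous supermartingale.

(2) Two supermedian functions whose sum is finite and excessive are both excessive.

(3) With $R=R^v_{n,\eps}$ one has $w(X_R)\leq C\eps$ on $\{R<\tau_n\}$. Hence
\[
w(x)\leq E^x[w(X_{t\wedge R})]\leq E^x[w^+(X_{t\wedge\tau_n})]+C\eps .
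\]
Let $\eps\downarrow0$ and use the Markov property.
\end{proof}

For $g\in\cS$, the Markovian Doob--Meyer decomposition (\cite[Section 51]{Sharpe}, \cite{CJPS}) gives an increasing predictable additive functional $B^g$ on $\bigcup_n[0,\tau_n]$ such that $g(X)-B^g$, stopped at any $\tau_n$, is a uniformly integrable martingale under every $P^x$. This functional may have jumps.

The following hypothesis is in force only in Sections \ref{s:choquet} and \ref{s:unique}.
\begin{itemize}
\item[(L)] There is a finite measure $m$ on $\bfE$ whose null sets are exactly the sets of potential zero.
\end{itemize}
Such a \emph{reference measure} exists whenever the resolvent of $X$ is absolutely continuous with respect to a fixed $\sigma$-finite measure. On $\bfE$, ``a.e.'' refers to $m$. Under (L), an inequality between finely continuous nearly Borel functions that holds a.e.\ on an open set holds everywhere on that set. Moreover, such functions are Borel, and $H_n$ and $V^\alpha_n$ are Borel kernels.

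\section{Minimal subharmonic functions}\label{s:minimal}
\begin{definition}
Let $v\geq0$ be right continuous along the paths. A function $u\in\cS$ is \emph{harmonic where $v$ is positive} if $u(X)$ stopped at $R^v_{n,\eps}$ is a $P^x$-martingale for all $x$, $n$ and $\eps>0$. A function $g\in\cS$ is of \emph{class $\Sigma$} if it is harmonic where $g$ is positive.
\end{definition}

Given $g\in\cS$, write $Y:=g(X)$, $B:=B^g$, and
\[
D:=\Big\{t\in\bigcup_n(0,\tau_n]:Y_{t-}>0\Big\},\qquad K^g_nf(x):=E^x[f(X_{\tau_n});\,\iota_n(g)>0].
\]
Thus $K^g_n$ is the exit kernel from $U_n$ of the process killed when $Y$ or $Y_-$ first vanishes.

\begin{lemma}\label{l:sigma}
Every $g\in\cS$ satisfies $g\leq K^g_ng$. Moreover, the following are equivalent:
\begin{enumerate}
\item $g$ is of class $\Sigma$;
\item $g=K^g_ng$ for every $n$;
\item almost surely $dB$ does not charge $D$.
\end{enumerate}
Under \textup{(L)} it suffices that (2) holds a.e.
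\end{lemma}
\begin{proof}
Let $R_\eps:=R^g_{n,\eps}$. If $\iota_n(g)>0$, then $R_\eps=\tau_n$ for small $\eps$. Otherwise $Y_{R_\eps}\leq\eps$ for all $\eps$. By uniform integrability,
\[
K^g_ng(x)-g(x)=\lim_{\eps\downarrow0}E^x[Y_{R_\eps}]-g(x)=\sup_{\eps>0}E^x[B_{R_\eps}].
\]
This gives the inequality and the equivalence of (1) and (2). Since $(0,R_\eps]\subset D$, (3) implies (1).

The set $D\cap(0,\tau_n]$ is the union of the intervals $(q,q+R_\eps\circ\theta_q]$, where $\eps$ is rational and $q<\tau_n$ runs through any fixed countable dense set of times. The Markov property at $q$ then shows that (2) implies (3). If (2) fails only on an $m$-null set, choose the times $q$ so that the $P^x$-law of $X_q$ does not charge this set. Lebesgue-almost every $q$ has that property.
\end{proof}

When $dB$ charges $D$, the function $g$ can be perturbed in two opposite directions within $\cS$. To construct the perturbation, let $I:=\bigcup_{n,\eps}[0,R^g_{n,\eps}]$. Let $N$ be the reciprocal of the stochastic exponential of $\int_0^\cdot dB/Y_-$ on $I$, and set $N:=0$ off $I$. Then $N$ is predictable, non-increasing and strictly positive on $I$, and
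\begin{equation}\label{e:N}
N\,dB=-Y_-\,dN\quad\text{on }I.
\end{equation}
This is the It\^o--Watanabe factor of $g$.

For $\delta\in(0,1)$ put $D_\delta:=D\cap\{\delta<Y_-<1/\delta\}$. Let $\cH_\delta$ be the space of bounded predictable processes $\Phi$ that vanish off $D_\delta$ and are homogeneous, that is, $\Phi_{t+r}=\Phi_r\circ\theta_t$ for $t\geq 0$ and $r>0$. Indistinguishable processes are identified. For $\Phi\in\cH_\delta$ define
\[
w_\Phi(x):=E^x\Big[\int_I N_t\Phi_t\,dB_t\Big].
\]

\begin{lemma}\label{l:perturb}
Let $\Phi\in\cH_\delta$.
\begin{enumerate}
\item One has $|w_\Phi|\leq\delta^{-2}\|\Phi\|_\infty\, g$. The process $w_\Phi(X)$ is right continuous and has left limits on $D$. Hence
\[
G\Phi:=\chf_D\,w_\Phi(X)_-/Y_-
\]
is bounded, predictable and homogeneous, and $G$ is a bounded positive linear operator.
\item Let $c\geq0$ be a constant with $f:=cg+w_\Phi\geq0$ and $c+G\Phi-\Phi\geq0$. Then $f\in\cS$ and
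\[
dB^f=(c+G\Phi-\Phi)\,dB\quad\text{on }D.
\]
In particular, $cg\pm w_\Phi\in\cS$ for all large $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\begin{theorem}\label{t:minimal}
A non-zero $g\in\cS$ is minimal if and only if both of the following hold:
\begin{enumerate}
\item $g=K^g_ng$ for every $n$, that is, $g$ is of class $\Sigma$;
\item every $k$ with $0\leq k\leq g$ and $k=K^g_nk$ for all $n$ is a multiple of $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g$ be minimal and $\Phi=\chf_{D_\delta}$. For large $c$, both $cg+w_\Phi$ and $cg-w_\Phi$ lie in $\cS$. Hence $w_\Phi=ag$ for a constant $a$, and $G\Phi=a$ on $D$. Lemma \ref{l:perturb}(2) now reads $(c+a)\,dB=(c+a-\Phi)\,dB$ on $D$. So $dB$ does not charge $D_\delta$. As $\delta$ is arbitrary, $g$ is of class $\Sigma$.

It remains to show that, for $g$ of class $\Sigma$,
\begin{equation}\label{e:interval}
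k\prec g\iff 0\leq k\leq g\ \text{ and }\ k=K^g_nk\ \text{ for all }n.
\end{equation}
If $k\prec g$, then $k\leq K^k_nk\leq K^g_nk$, and likewise $g-k\leq K^g_n(g-k)$. The sum of these inequalities is an equality, so each of them is.

Conversely, let $k$ satisfy the right-hand side of \eqref{e:interval}. Then
\[
H_nk(x)-k(x)=E^x[k(X_{\tau_n});\,\iota_n(g)=0].
\]
This function is $n$-supermedian, since $\iota_n(g)\circ\theta_t\geq\iota_n(g)$ and $X_{\tau_n}\circ\theta_t=X_{\tau_n}$ on $\{t<\tau_n\}$. The same holds for $g-k$, and Lemma \ref{l:basic}(2) applies.
\end{proof}

\begin{corollary}\label{c:BM}
Let $X$ be Brownian motion on a domain of $\bbR^d$. A continuous non-zero $g\in\cS$ is minimal if and only if $O:=\{g>0\}$ is connected and $g|_O$ is a minimal positive harmonic function on $O$.
\end{corollary}
\begin{proof}
For continuous $g$, class $\Sigma$ means that $g$ is harmonic on $O$. In that case every $k\prec g$ is harmonic on $O$ and vanishes elsewhere. Conversely, if $k$ is harmonic on $O$ and $0\leq k\leq g$, the extensions of $k$ and $g-k$ by zero are continuous and subharmonic.
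\end{proof}

\begin{example}\label{x:heat}
Let $X$ be space-time Brownian motion on $\bbR^2$, and let $W$ be a standard Brownian motion. Put $g(t,x)=P(x+W_{-t}>0)$ for $t<0$ and $g(t,x)=1$ for $t\geq0$. Then $B^g$ has at most one jump and is otherwise constant. The jump occurs when the time coordinate reaches $0$, on the event that $Y_-=0$ there. So $g$ is of class $\Sigma$.

A function $k$ as in Theorem \ref{t:minimal}(2) is bounded and space-time harmonic on $\{t\geq0\}$, hence equal to a constant $c$ there. Letting $n\to\infty$ in $k=K^g_nk$ gives $k=cg$. Thus $g$ is minimal and strictly positive, although it is not harmonic.
\end{example}

Without a further assumption, minimal functions need not exist.

\begin{example}\label{x:none}
Let $\bfE$ be the disjoint union of the cubes $[0,1]^j$, $j\geq0$, and let $U_n$ consist of the cubes with $j<n$. After a unit exponential holding time, $X$ appends an independent uniform coordinate to its state. Put $\Pi g(x):=\int_0^1g(x,y)\,dy$. Then $\cS$ consists of the finite $g\geq0$ with $g\leq\Pi g$ and $\Pi^jg<\infty$ for all $j$. In particular $1\in\cS$.

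Let $g\in\cS$ be positive at some $x_0\in[0,1]^j$, and write $g=a\,\Pi g$ for a function $a$ with values in $[0,1]$. Choose a Borel set $A$ with $\int_Ag(x_0,y)\,dy=\frac12\Pi g(x_0)$. Define $k(x):=g(x)\chf_A(x_{j+1})$ on the cubes of dimension greater than $j$, and extend $k$ to the other cubes by the backward recursion $k=a\,\Pi k$.

Both $k$ and $g-k$ are non-negative and satisfy $f=a\,\Pi f$ everywhere, so $k\prec g$. On the set of points $(x_0,y)$ where $g>0$, the ratio $k/g$ takes both values $0$ and $1$. Hence no member of $\cS$ is minimal.
\end{example}

\section{Layers and Choquet representation}\label{s:choquet}
From now on (L) is assumed. Fix a non-zero $g\in\cS$ and a finite measure $\rho$, equivalent to $m$, with $\rho(g)=1$.

\begin{definition}
A \emph{layer} of $g$ is a function $u\in\cS$ with $u\leq g$ that is harmonic where $g-u$ is positive. A \emph{layering} is an increasing family $(u_r)_{0\leq r\leq1}$ of layers with $\rho(u_r)=r$.
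\end{definition}
Necessarily $u_0=0$ and $u_1=g$. For Brownian motion on $\bbR$ and $g(x)=\int(x-y)^+\mu(dy)$, one obtains layers by restricting $\mu$ to half-lines $(-\infty,a]$.

Lemma \ref{l:basic}(3), applied with $w=u'-u$ and $v=g-u$, shows that
\begin{equation}\label{e:diff}
(u'-u)^+\in\cS\quad\text{whenever $u$ and $u'$ are layers of $g$.}
\end{equation}

\begin{theorem}\label{t:layering}
The function $g$ has a layering. For any layering, $r\mapsto u_r(x)$ is continuous for every $x$, and
\begin{equation}\label{e:key}
u_r(x)=E^x\big[u_{r\wedge\gamma_n}(X_{\tau_n})\big],\qquad\gamma_n:=\sup\{r:\iota_n(g-u_r)>0\},
\end{equation}
where $\sup\emptyset=0$.
\end{theorem}
\begin{proof}
\emph{Step 1: layers are fixed points.} For Borel $f$ with $0\leq f\leq g$, define
\[
\Gamma_nf(x):=\inf_{T\leq\tau_n}E^x\big[g(X_T)\chf_{\{T<\tau_n\}}+f(X_{\tau_n})\chf_{\{T=\tau_n\}}\big],
\]
the infimum being over stopping times. The operator $\Gamma_n$ is monotone, and
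\begin{equation}\label{e:lip}
0\leq\Gamma_nf\leq g,\qquad\Gamma_n\Gamma_nf=\Gamma_nf,\qquad|\Gamma_nf-\Gamma_nf'|\leq H_n|f-f'|.
\end{equation}
One has $\Gamma_nf=f$ off $U_n$, while on $U_n$
\[
H_nf(x)-\Gamma_nf(x)=\sup_TE^x\big[(H_nf-g)^+(X_T);\,T<\tau_n\big].
\]
The value function of an optimal stopping problem with a non-negative, finely continuous Borel reward is excessive (Dynkin \cite{Dynkin63}; see also \cite{ELM}). By Lemma \ref{l:basic}(1), $\Gamma_nf$ is therefore subharmonic in $U_n$.

For Borel $u$ with $0\leq u\leq g$, the equation $u=\Gamma_nu$ is equivalent to the following property:
\begin{itemize}
\item[$(*_n)$] $u$ is subharmonic in $U_n$, and $u(x)=E^x[u(X_R)]$ for all $x$ and all $R=R^{g-u}_{n,\eps}$, $\eps>0$.
\end{itemize}
To see this, note that the cost of $T$ in $\Gamma_nu(x)$ equals
\[
E^x[u(X_T)]+E^x[(g-u)(X_T);\,T<\tau_n].
\]
Under $(*_n)$ the cost is at least $u(x)$ for every $T$, and at most $u(x)+\eps$ for $T=R$. Conversely, let $u=\Gamma_nu$ and let $(T_i)$ be a minimising sequence. Then $u$ is subharmonic in $U_n$, so the first term tends to $u(x)$ and the second to $0$. Hence $P^x(T_i<R)\to0$, and uniform integrability gives
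\[
u(x)\leq E^x[u(X_R)]=\lim_iE^x[u(X_{T_i\wedge R})]\leq\lim_iE^x[u(X_{T_i})]=u(x).
\]

Thus the layers are the common fixed points of the $\Gamma_n$. By \eqref{e:lip} and dominated convergence, a pointwise limit of a sequence of layers is a layer. In a layering, the one-sided limits $u_{r\pm}$ are therefore layers. They are comparable with $u_r$ and have the same $\rho$-integral, so they equal $u_r$. This proves continuity in $r$.

\emph{Step 2: existence.} As $a$ runs through $[0,1]$, the functions $\Gamma_n(ag)$ increase continuously from $0$ to $g$. For rational $r\in[0,1]$, let $u^n_r$ be one of them with $\rho(u^n_r)=r$. It satisfies $(*_n)$, hence $(*_j)$ for all $j\leq n$. By Lemma \ref{l:basic}(3), $g-u^n_r$ is also subharmonic in $U_n$.

Suppose that $e_n$ and $e-e_n$ are $j$-excessive, where $e$ is finite and does not depend on $n$. Along a subsequence, $e_n/e$ converges weak$^*$ in $L^\infty(U_j,m)$, with $0/0:=0$. Along this subsequence, $\alpha V^\alpha_je_n(x)$ converges for all $x$ and $\alpha$. Since
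\[
0\leq e_n-\alpha V^\alpha_je_n\leq e-\alpha V^\alpha_je\longrightarrow0\qquad(\alpha\to\infty),
\]
the subsequence of $(e_n)$ converges at every point of $U_j$.

Apply this to $e_n=H_ju^n_r$ with $e=H_jg$, and to $e_n=H_ju^n_r-u^n_r$ with $e=H_jg-g$. A diagonal argument yields a subsequence along which $u^n_r\to u_r$ pointwise on $\bfE$ for all rational $r$. By \eqref{e:lip}, $u_r=\Gamma_ju_r$ for all $j$. The $u_r$ increase with $r$, and $\rho(u_r)=r$ by dominated convergence. Monotone limits define $u_r$ for irrational $r$.

\emph{Step 3: proof of \eqref{e:key}.} Let $a<b$ and $w:=u_b-u_a$, so that $w\in\cS$ by \eqref{e:diff}. Then
\[
E^x[w(X_{\tau_n});\,b<\gamma_n]\leq w(x)\leq E^x[w(X_{\tau_n});\,a\leq\gamma_n].
\]
The first inequality holds because $w$ is harmonic where $g-u_b$ is positive. The second follows from $w\leq K^w_nw$ and $w\leq g-u_a$. Summing over a partition of $[0,r]$ with mesh $\eta$ gives
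\[
E^x\big[u_{(r\wedge\gamma_n-\eta)^+}(X_{\tau_n})\big]\leq u_r(x)\leq E^x\big[u_{r\wedge(\gamma_n+\eta)}(X_{\tau_n})\big].
\]
Let $\eta\downarrow0$.
\end{proof}

\subsection{The path transformation of a layering}
Fix a layering. Let $(\sigma,\xi_0,\xi_1,\dots)$ be the coordinates on $\Xi:=(0,1)\times\bfE^{\{0,1,\dots\}}$, and put
\begin{equation}\label{e:Q}
\bbQ^x[F(\sigma,\xi_0,\dots,\xi_n)]:=E^x\Big[\int_0^{\gamma_n}F(r,X_{\tau_0},\dots,X_{\tau_n})\,d_ru_r(X_{\tau_n})\Big].
\end{equation}
For $n'\geq n$ one has $\gamma_{n'}=\gamma_n\wedge(\gamma_{n'}\circ\theta_{\tau_n})$ and $X_{\tau_{n'}}\circ\theta_{\tau_n}=X_{\tau_{n'}}$. By \eqref{e:key} and the strong Markov property, the prescriptions \eqref{e:Q} are consistent in $n$. They define a measure $\bbQ^x$ on $\Xi$ with $\bbQ^x(\sigma\leq r)=u_r(x)$. Put $\bbQ:=\int\bbQ^x\rho(dx)$, a probability measure.

Let $\cG_n$ be generated by $\sigma,\xi_n,\xi_{n+1},\dots$, and let $\cG:=\bigcap_n\cG_n$. For $A\in\cG_n$, write $M_A(y,c):=\bbQ^y(A\cap\{\sigma<c\})$. The same use of the strong Markov property gives
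\begin{equation}\label{e:Markov}
\bbQ^x[F(\xi_0,\dots,\xi_n);A]=E^x\big[F(X_{\tau_0},\dots,X_{\tau_n})\,M_A(X_{\tau_n},\gamma_n)\big].
\end{equation}

\begin{lemma}\label{l:tail}
If $A\in\cG$, the function $f(x):=\bbQ^x(A)$ satisfies $f\prec g$.
\end{lemma}
\begin{proof}
By \eqref{e:Markov}, $H_nf(x)-f(x)=E^x[M_A(X_{\tau_n},1)-M_A(X_{\tau_n},\gamma_n)]$. This is $n$-supermedian because $\gamma_n\circ\theta_t\geq\gamma_n$ on $\{t<\tau_n\}$. The same holds for the complement of $A$, so Lemma \ref{l:basic}(2) applies.
\end{proof}

As with excessive functions, the kernels of the representation are allowed to be infinite on a polar set. Let $\oS$ be the set of Borel functions $k:\bfE\to[0,\infty]$ such that $\{k=\infty\}$ is polar and $k$ belongs to the cone $\cS$ of the restriction of $X$ to $\{k<\infty\}$. For such $k$, ``minimal'' and ``class $\Sigma$'' refer to the restricted process. All previous results apply to that process.

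If $k\in\oS$ is of class $\Sigma$ and $\rho(k)=1$, then $(rk)_{0\leq r\leq1}$ is a layering of $k$. The corresponding law of $\xi=(\xi_n)$ is given by
\begin{equation}\label{e:Qk}
Q_k[F(\xi_0,\dots,\xi_n)]=E^\rho\big[F(X_{\tau_0},\dots,X_{\tau_n})\,k(X_{\tau_n});\,\iota_n(k)>0\big].
\end{equation}
Under $Q_k$, the sequence $\xi$ is a Markov chain with initial law $k\rho$ and $n$th transition kernel $K^k_n(x,dy)k(y)/k(x)$. Let $\cT$ be the tail $\sigma$-algebra of $\xi$.

\begin{lemma}\label{l:indep}
Such a function $k$ is minimal if and only if $\xi_0$ is independent of $\cT$ under $Q_k$.
\end{lemma}
\begin{proof}
Let $k$ be minimal and $A\in\cT$. By Lemma \ref{l:tail} for the layering $(rk)$, one has $\bbQ^x(A)=ck(x)$ for a constant $c$. Hence $Q_k[f(\xi_0);A]=c\rho(fk)$ for bounded Borel $f$, which is the asserted independence.

Conversely, assume independence and let $k'\prec k$. By \eqref{e:interval}, $(k'/k)(\xi_n)$ is a bounded $Q_k$-martingale. Its limit $L$ is $\cT$-measurable, so
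\[
\rho(fk')=Q_k[f(\xi_0)L]=\rho(fk)\,\rho(k').
\]
Thus $k'=\rho(k')k$ a.e., hence everywhere on $\{k<\infty\}$.
\end{proof}

\subsection{The representation theorem}
\begin{definition}
A \emph{mixture} for a function $f$ consists of a finite measure space $(Z,\cZ,\nu)$ and a jointly measurable map $(z,x)\mapsto k_z(x)$ such that $k_z\in\oS$, $\rho(k_z)=1$, and
\begin{equation}\label{e:rep}
f(x)=\int_Zk_z(x)\,\nu(dz)\qquad\text{for every }x\in\bfE.
\end{equation}
If every $k_z$ is minimal, the image of $\nu$ under $z\mapsto k_z\in L^1(\rho)$ is a \emph{representing measure} of $f$. A mixture for $g$, together with a measurable map $\sigma:Z\to(0,1)$, is \emph{subordinate} to the layering $(u_r)$ if
\[
u_r(x)=\int_{\{\sigma\leq r\}}k_z(x)\,\nu(dz)\qquad\text{for all $r$ and $x$.}
\]
\end{definition}
In a subordinate mixture, $\sigma$ is uniformly distributed under $\nu$. Null subsets of $Z$ will be discarded without comment.

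\begin{lemma}\label{l:RN}
Let $\cZ$ be a countably generated $\sigma$-algebra on $Z$. Let $M$ be a kernel from $\bfE$ to $Z$ with $M(\cdot,Z)=g$ and $M(\cdot,A)\in\cS$ for all $A\in\cZ$. Then there is a mixture for $g$ with $\nu=\rho M$ such that $M(x,dz)=k_z(x)\,\nu(dz)$ for every $x$.
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\begin{theorem}\label{t:main}
Assume \textup{(L)}, and let $g\in\cS$ with $\rho(g)=1$. Then $g$ is a mixture of minimal functions. More precisely, for every layering $(u_r)$ of $g$ the following hold.
\begin{enumerate}
\item In every subordinate mixture, for $\nu$-a.e.\ $z$ the function $k_z$ is of class $\Sigma$ and, for all $n$,
\begin{equation}\label{e:nested}
k_z(X_{\tau_n})\chf_{\{\iota_n(k_z)>0\}}=k_z(X_{\tau_n})\chf_{\{\sigma(z)<\gamma_n\}}\qquad P^\rho\text{-a.s.}
\end{equation}
\item There is a subordinate mixture in which every $k_z$ is minimal.
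\item All mixtures as in (2) give the same law to $(\sigma(z),k_z)\in(0,1)\times L^1(\rho)$.
\end{enumerate}
\end{theorem}
Equation \eqref{e:nested} is the precise sense in which the killing times are nested. Whether a path survives for $k_z$ depends only on the level $\sigma(z)$, and it does so monotonically.

\begin{proof}
(1) The infima $\iota_n$ may be taken over the times $q\wedge\tau_n$ with $q$ rational, which makes $\iota_n(k_z)$ jointly measurable. For rational $r\in(\gamma_n,1)$,
\[
\int_{\{\sigma>r\}}\iota_n(k_z)\,\nu(dz)\leq\iota_n(g-u_r)=0.
\]
Since the law of $\sigma$ has no atoms, $\iota_n(k_z)>0$ implies $\sigma(z)<\gamma_n$ outside a $\nu\otimes P^\rho$-null set. By Lemma \ref{l:sigma} and \eqref{e:key},
\begin{align*}
1=\int\rho(k_z)\,\nu(dz)&\leq\int E^\rho[k_z(X_{\tau_n});\,\iota_n(k_z)>0]\,\nu(dz)\\
&\leq\int E^\rho[k_z(X_{\tau_n});\,\sigma(z)<\gamma_n]\,\nu(dz)=E^\rho[u_{\gamma_n}(X_{\tau_n})]=1.
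\end{align*}
Equality in the first inequality shows that $k_z$ is of class $\Sigma$ for a.e.\ $z$, by the last assertion of Lemma \ref{l:sigma}. Equality in the second gives \eqref{e:nested}.

\emph{A family of statistics.} Let $f$ range over the indicators of a countable algebra generating the Borel sets of $\bfE$. Consider the finite measure $\chf_{\{r<\gamma_n\}}\,dr\,dP^\rho$ on $(0,1)\times\Omega$. Write the conditional expectation of $f(X_0)$ given $(r,X_{\tau_n})$ under this measure as $\pi^f_n(r,X_{\tau_n})$, where $\pi^f_n$ is Borel with values in $[0,1]$. For Lebesgue-a.e.\ $r$, and then for all Borel $\phi\geq0$,
\[
E^\rho[f(X_0)\phi(X_{\tau_n});\,r<\gamma_n]=E^\rho[\pi^f_n(r,X_{\tau_n})\phi(X_{\tau_n});\,r<\gamma_n].
\]
Set $\pi^f(r,\xi):=\limsup_n\pi^f_n(r,\xi_n)$. This is a $\cG$-measurable function on $\Xi$, constructed from the layering alone.

Now take any subordinate mixture. In the last display put $r=\sigma(z)$ and replace $\phi$ by $\phi k_z$. By \eqref{e:Qk} and \eqref{e:nested}, $Q_{k_z}[f(\xi_0)\mid\xi_n]=\pi^f_n(\sigma(z),\xi_n)$ for a.e.\ $z$. By the Markov property this is also the conditional expectation given $\xi_n,\xi_{n+1},\dots$. Backward martingale convergence yields
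\[
Q_{k_z}[f(\xi_0)\mid\cT]=\pi^f(\sigma(z),\xi).
\]
Lemma \ref{l:indep} therefore shows that, for a.e.\ $z$,
\begin{equation}\label{e:crit}
k_z\text{ is minimal}\iff\text{every }\pi^f(\sigma(z),\cdot)\text{ is $Q_{k_z}$-a.s.\ constant.}
\end{equation}
In that case the constant is $\rho(fk_z)$.

(2) Take $Z=\Xi$, and let $\cZ\subset\cG$ be generated by $\sigma$ and the $\pi^f$. By Lemma \ref{l:tail}, Lemma \ref{l:RN} applies to $M(x,A)=\bbQ^x(A)$. It gives a mixture with $\nu=\bbQ|_{\cZ}$, and this mixture is subordinate because $\bbQ^x(\sigma\leq r)=u_r(x)$.

For $A\in\cZ$ one has $M_A(y,c)=\int_A\chf_{\{\sigma(z)<c\}}k_z(y)\,\nu(dz)$. Inserting this in \eqref{e:Markov} and using \eqref{e:nested} gives
\[
\bbQ[F(\xi_0,\dots,\xi_n);A]=\int_AQ_{k_z}[F(\xi_0,\dots,\xi_n)]\,\nu(dz).
\]
Hence $\delta_{\sigma(z)}\otimes Q_{k_z}$ is a regular conditional distribution of $\bbQ$ given $\cZ$. The $\pi^f$ are $\cZ$-measurable, so for a.e.\ $z$ they are a.s.\ constant under this distribution. By \eqref{e:crit}, $k_z$ is minimal.

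(3) In a subordinate mixture, the image of $k_z(y)\nu(dz)$ under $\sigma$ is $d_ru_r(y)$. Together with \eqref{e:Q}, \eqref{e:Qk} and \eqref{e:nested}, this gives
\[
\bbQ=\int\delta_{\sigma(z)}\otimes Q_{k_z}\,\nu(dz).
\]
If the $k_z$ are minimal, \eqref{e:crit} shows that the $\nu$-law of $(\sigma(z),(\rho(fk_z))_f)$ is the $\bbQ$-law of $(\sigma,(\pi^f)_f)$. The countably many continuous functionals $k\mapsto\rho(fk)$ separate the points of $L^1(\rho)$, and hence generate its Borel $\sigma$-algebra.
\end{proof}

\begin{remark}
Conversely, a function $f$ of the form \eqref{e:rep} belongs to $\cS$ as soon as $f$ and all $H_nf$ are finite. This follows from Lemma \ref{l:basic}(1) and monotone convergence.
\end{remark}

\begin{remark}
For Brownian motion on a domain, the kernels constructed above are finite everywhere. Indeed, the functions $h^n_z$ in the proof of Lemma \ref{l:RN} are then harmonic on $U_n$.

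For a regular one-dimensional diffusion there are no non-empty polar sets, and a function of class $\Sigma$ is affine in $s$ on each component of its positivity set. Every minimal function is then a multiple of one in \eqref{e:oned}, where $y$ may be an endpoint with finite scale. So Theorem \ref{t:main} recovers the representation in \cite[Theorem 3.2]{Cetin}.
\end{remark}

\subsection{Connection with last passage times}
Lemma \ref{l:sigma}(2) and the Markov property turn Theorem \ref{t:main} into the following formula, which is the extension suggested in \cite{Cetin}.

\begin{corollary}
For a mixture as in Theorem \ref{t:main}(2), one has $P^x$-a.s.\ on $\{t<\tau_n\}$
\[
g(X_t)=\int_ZE^x\Big[k_z(X_{\tau_n});\ \inf_{t\leq r\leq\tau_n}k_z(X_r)>0\ \Big|\ \cF_t\Big]\,\nu(dz).
\]
\end{corollary}
The event in this formula says that $k_z(X)$ makes no further passage at zero up to time $\tau_n$. Bounded kernels, such as the Az\'ema submartingales of \cite[Theorem 3.3]{Cetin}, do not suffice in general. For Brownian motion on $\bbR^3$, the function $x_1^+$ is minimal and unbounded.

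\section{Uniqueness of the representing measure}\label{s:unique}
Hypothesis (L) and the notation of Sections \ref{s:minimal} and \ref{s:choquet} remain in force. For planar Brownian motion,
\[
|x|^2=\int_0^\infty4a\log^+\frac{|x|}{a}\,da=2\sum_{i=1}^2\int_0^\infty\big[(x_i-y)^++(-x_i-y)^+\big]\,dy,
\]
and all the integrands are minimal by Corollary \ref{c:BM}. The next theorem shows that such non-uniqueness is the rule.

\begin{theorem}\label{t:unique}
Let $g\in\cS$ with $\rho(g)=1$.
\begin{enumerate}
\item If $g$ is of class $\Sigma$, it has exactly one representing measure.
\item Suppose that $X$ is a Hunt process and that every point is polar. If $g$ has exactly one representing measure, it is of class $\Sigma$.
\end{enumerate}
\end{theorem}
For Brownian motion on a domain of $\bbR^d$ with $d\geq2$, uniqueness thus holds if and only if the Riesz measure of $g$ does not charge $\{g>0\}$. The proof uses the following lemma.

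\begin{lemma}\label{l:small}
Let $X$ be a Hunt process with polar points.
\begin{enumerate}
\item If $k\in\oS$ and $k(x)<\infty$, then $dB^k$ is $P^x$-a.s.\ carried by $\{t>0:X_{t-}=X_t\in\bfE\}$.
\item If $g\in\cS$ is not of class $\Sigma$, there are $\delta\in(0,1)$, $\eta<1$, $x_0\in\bfE$, $n\geq1$ and a random set $W$ with $\chf_W\in\cH_\delta$ such that
\[
\chf_WG\chf_W\leq\eta\qquad\text{and}\qquad E^{x_0}\Big[\int_0^{\tau_n}\chf_W\,dB\Big]>0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
(1) The family $(rg)$ is a layering. The product of any mixture for $g$ with Lebesgue measure on $(0,1)$ is subordinate to it. Apply Theorem \ref{t:main}(3).

(2) Suppose that $g$ has a unique representing measure and is not of class $\Sigma$. If $f\prec Cg$ for a constant $C$, then $f$ also has a unique representing measure $\nu_f$. Indeed, adding a fixed representing measure of $Cg-f$ to any representing measure of $f$ gives $C\nu_g$.

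Take $W$, $x_0$ and $n$ from Lemma \ref{l:small}. For a Borel set $A\subset\bfE$ put
\[
\Phi_A:=\sum_{i\geq0}(\chf_WG)^i\big(\chf_W\chf_A(X_-)\big),\qquad g_A:=g+w_{\Phi_A}.
\]
The series converges uniformly. The process $1+G\Phi_A-\Phi_A$ equals $1-\chf_A(X_-)$ on $W$ and is at least $1$ elsewhere. By Lemma \ref{l:perturb}, $g_A\prec Cg$ for some $C$, and $dB^{g_A}$ does not charge $W\cap\{X_-\in A\}$. By linearity, $g_A+g_{A^c}=g+g_{\bfE}$. Uniqueness for this sum gives
\begin{equation}\label{e:dom}
\nu_g\leq\nu_{g_A}+\nu_{g_{A^c}}.
\end{equation}

For $k\in\oS$ with $k(x_0)<\infty$, define a finite measure on $\bfE$ by
\[
\lambda_k(A):=E^{x_0}\Big[\int_0^{\tau_n}\chf_W\chf_A(X_-)\,dB^k\Big].
\]
It has no atoms, by Lemma \ref{l:small}(1) and the polarity of points. Moreover, $\lambda_k(A)$ is the restriction of a Borel function of the class of $k$ in $L^1(\rho)$, and
\begin{equation}\label{e:lam}
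\lambda_f=\int\lambda_k\,\nu_f(dk)\qquad\text{for }f\prec Cg.
\end{equation}
To verify these two claims, let $(V^\alpha)$ be the resolvent of $X$. Wherever $k$ is finite,
\[
k(x)=\sup_{c\in\mathbb N}\,\liminf_{j\to\infty}\,jV^j(k\wedge c)(x),
\]
and the right-hand side is jointly Borel in the class of $k$ and in $x$. The measure $\chf_{(0,\tau_n]}\,dB^k\,dP^{x_0}$ gives a predictable rectangle $(a,b]\times F$ the mass $E^{x_0}[k(X_{b\wedge\tau_n})-k(X_{a\wedge\tau_n});F]$. This mass is measurable in $k$ and commutes with mixtures. A monotone class argument extends both properties to all predictable sets.

Since $\lambda_{g_A}(A)=\lambda_{g_{A^c}}(A^c)=0$, relations \eqref{e:dom} and \eqref{e:lam} give
\[
\lambda_k(A)\wedge\lambda_k(A^c)=0\qquad\text{for $\nu_g$-a.e.\ }k.
\]
Let $A$ run through a countable family that separates points. It follows that $\lambda_k$ is carried by at most one point, and hence vanishes, for $\nu_g$-a.e.\ $k$. Then $\lambda_g=0$, which contradicts Lemma \ref{l:small}.
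\end{proof}

Polarity cannot be omitted. For Brownian motion on $\bbR$, the function $e^x$ has the single representation $\int(x-y)^+e^y\,dy$, and it is not of class $\Sigma$.

In higher dimensions, uniqueness among nested representations can still hold.

\begin{proposition}\label{p:sublinear}
Let $X$ be Brownian motion on $\bbR^d$, $d\geq2$. If $g\in\cS$ is non-zero and continuous, and $g(x)=o(|x|)$ as $|x|\to\infty$, then $g$ has exactly one layering. Consequently, exactly one of its representing measures comes from a subordinate mixture.
\end{proposition}
\begin{proof}
A layer $u$ is continuous, because $u$ and $g-u$ are upper semicontinuous and have a continuous sum. Suppose $u\neq u'$ are layers with $\rho(u)=\rho(u')$. By \eqref{e:diff}, the functions $w_\pm:=(u-u')^\pm\leq g$ are non-zero, continuous and subharmonic. Their product vanishes and they have a common zero, which may be taken as the origin.

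By the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, the function
\[
a\longmapsto a^{-4}\prod_\pm\int_{|x|<a}|\nabla w_\pm|^2|x|^{2-d}\,dx
\]
is non-decreasing. It is also bounded by $C_d\,a^{-4}\prod_\pm\sup_{|x|<2a}w_\pm^2$, which tends to $0$ as $a\to\infty$. Hence one of $w_\pm$ is constant, and therefore zero. This is a contradiction. The last assertion follows from Theorem \ref{t:main}.
\end{proof}

\section{Conclusion}\label{s:conc}
The minimal non-negative subharmonic functions of a right process have been identified as minimal harmonic functions of killed processes. Under the reference measure hypothesis, which cannot be dropped, they generate the whole cone by nested mixtures. Uniqueness of the representing measure has been characterised for Hunt processes with polar points. When points are not polar, class $\Sigma$ is sufficient for uniqueness but need not be necessary, and no general criterion is given here.

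\appendix
\section{Appendix}
\begin{proof}[Proof of Lemma \ref{l:perturb}]
(1) By linearity and positivity one may assume $0\leq\Phi\leq1$. Write $w=w_\Phi$. By \eqref{e:N}, $\int_IN\chf_{D_\delta}\,dB\leq1/\delta$, so $w\leq1/\delta$.

Since $N$ is predictable and of finite variation,
\[
d(NY)=N\,dY+Y_-\,dN=N\,d(Y-B)\quad\text{on }I.
\]
Thus $NY$ stopped at any $R^g_{n,\eps}$ is a local martingale of class (D), hence a martingale. Fatou's lemma gives $E^x[N_SY_S;S<\infty]\leq g(x)$ for every stopping time $S$.

A time $t>0$ belongs to $I$ if and only if $\inf_{r<t}Y_r>0$ and $t\leq\tau_n$ for some $n$. Hence $N_{S+r}=N_S\cdot N_r\circ\theta_S$ for $r>0$. By the strong Markov property,
\begin{equation}\label{e:proj}
N_Sw(X_S)=E^x\Big[\int_{I\cap(S,\infty)}N\Phi\,dB\ \Big|\ \cF_S\Big]\quad\text{on }\{S<\infty\}.
\end{equation}
Take $S=\inf\{t\geq0:Y_t>\delta\}$. Then $D_\delta$ does not meet $[0,S]$, and $Y_S\geq\delta$ on $\{S<\infty\}$. Therefore
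\[
w(x)=E^x[N_Sw(X_S);S<\infty]\leq\delta^{-2}E^x[N_SY_S;S<\infty]\leq\delta^{-2}g(x).
\]

By \eqref{e:proj}, $w$ is excessive for the subprocess defined by the right continuous multiplicative functional $N_t\chf_{\{Y_t>0\}}$. The state space of this subprocess is the finely open set $\{g>0\}$. So $w$ is nearly Borel and finely continuous there (\cite[Section III.5]{BG}, \cite[Section 61]{Sharpe}). It is also finely continuous at the zeros of $g$, since $0\leq w\leq\delta^{-2}g$. Thus $w(X)$ is right continuous.

Let $R=R^g_{n,\eps}$. By \eqref{e:proj}, the process $L:=Nw(X)+\int_0^\cdot N\Phi\,dB$ is a martingale on $[0,R]$. On this interval $1/N$ is predictable and locally bounded, with $d(1/N)=dB/(N_-Y_-)$. Hence $w(X)$ is a semimartingale on $[0,R]$, and integration by parts gives
\begin{equation}\label{e:dw}
dw(X)=\frac{dL}{N}+\Big(\frac{w(X)_-}{Y_-}-\Phi\Big)\,dB.
\end{equation}
As in the proof of Lemma \ref{l:sigma}, $D$ is a countable union of intervals $(q,q+R\circ\theta_q]$. So $w(X)$ has left limits on $D$.

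(2) By linearity, \eqref{e:dw} holds for every $\Phi\in\cH_\delta$. Thus $f(X)-\int_0^\cdot(c+G\Phi-\Phi)\,dB$ is a local martingale on $[0,R]$. It is of class (D), hence a martingale. Since $0\leq f\leq Cg$ for some $C$, Lemma \ref{l:basic}(3) with $v=g$ gives $f\in\cS$. Uniqueness in the Doob--Meyer decomposition identifies $dB^f$ on $[0,R]$. The Markov property at the times $q$ then identifies it on $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:RN}]
If $\nu(A)=0$, then $M(\cdot,A)$ vanishes a.e., hence everywhere. So $M(x,\cdot)\ll\nu$ for every $x$. Choose refining finite partitions that generate $\cZ$, and let $A_j(z)$ be the cell of the $j$th partition containing $z$. Put
\[
\kappa_{j,z}:=\frac{M(\cdot,A_j(z))}{\nu(A_j(z))}\in\cS,\qquad\kappa_z:=\liminf_j\kappa_{j,z},\qquad q^n_z:=\liminf_j(H_n\kappa_{j,z}-\kappa_{j,z}).
\]
Fix $x\in U_n$. By martingale convergence, $z\mapsto\kappa_z(x)$ and $z\mapsto q^n_z(x)$ are $\nu$-densities of $M(x,\cdot)$ and $(H_nM-M)(x,\cdot)$, respectively.

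By Fatou's lemma, $q^n_z$ is $n$-supermedian. Let $p^n_z\leq q^n_z$ be its regularisation. Since $H_ng-g$ is $n$-excessive,
\[
\int p^n_z(x)\,\nu(dz)=\lim_{\alpha\to\infty}\alpha V^\alpha_n(H_ng-g)(x)=\int q^n_z(x)\,\nu(dz).
\]
Hence $z\mapsto p^n_z(x)$ is also a density of $(H_nM-M)(x,\cdot)$. The function $h^n_z:=H_n\kappa_z$ is $n$-excessive, and $z\mapsto h^n_z(x)$ is a density of $H_nM(x,\cdot)$. All these functions are jointly measurable.

Comparing densities shows that, for $n\leq n'$, $x\in U_n$ and a.e.\ $z$, the value $h^n_z(x)$ is finite and
\begin{equation}\label{e:compat}
p^n_z(x)\leq h^n_z(x)\leq h^{n'}_z(x),\qquad h^n_z(x)+p^{n'}_z(x)=h^{n'}_z(x)+p^n_z(x).
\end{equation}
By Fubini's theorem and fine continuity, for $z$ outside one null set, \eqref{e:compat} holds at every $x\in U_n$ and each $h^n_z$ is finite a.e.

The set $C_z:=\bigcup_n\{x\in U_n:h^n_z(x)=\infty\}$ is polar. Indeed, an excessive function that is finite a.e.\ is finite along the paths at all positive times. So a.s.\ $h^{n'}_z(X_t)<\infty$ for $0<t<\tau_{n'}$ and every $n'$. It remains to use $h^n_z\leq h^{n'}_z$ and $\tau_{n'}\uparrow\zeta$.

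Define $k_z:=h^n_z-p^n_z$ on $U_n\setminus C_z$ and $k_z:=\infty$ on $C_z$. By \eqref{e:compat} this is consistent and non-negative. For each $x$, almost every $z$ satisfies $x\notin C_z$, so $z\mapsto k_z(x)$ is a density of $M(x,\cdot)$. In particular $\rho(k_z)=1$ for a.e.\ $z$.

It follows that $z\mapsto H_nk_z(x)$ is a density of $H_nM(x,\cdot)$. For a.e.\ $z$, the $n$-excessive functions $H_nk_z$ and $h^n_z$ therefore agree a.e., hence everywhere on $U_n$. Thus $H_nk_z-k_z=p^n_z$ on $U_n\setminus C_z$, and $k_z\in\oS$ by Lemma \ref{l:basic}(1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
(1) The continuous part of $B^k$ does not charge the countable set formed by $\zeta$ and the jump times of $X$. The jumps of $B^k$ occur at predictable times $T$, and $X_T=X_{T-}$ at such times by quasi-left-continuity. Then $k(X_T)$ is $\cF_{T-}$-measurable, so $\Delta B^k_T=k(X_T)-k(X)_{T-}$. This can be positive only if $X_T\in\bfE$.

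(2) Since $g$ is not of class $\Sigma$, there are $x_0$ and $\delta$ for which the predictable increasing process $J:=\int_0^\cdot N\chf_{D_\delta}\,dB$ is not $P^{x_0}$-a.s.\ zero. Recall that $J_\infty\leq1/\delta$. Let $\beta(\Theta):=E^{x_0}[\int\Theta\,dJ]$. This is a finite non-zero measure on $(0,\infty)\times\Omega$, carried by $I\cap D_\delta$.

Let $\cP_j$ be refining finite Borel partitions of $\bfE$ that separate points, and put
\[
S^j:=\sum_{A\in\cP_j}\chf_A(X_-)\,G\big(\chf_{D_\delta}\chf_A(X_-)\big).
\]
Taking left limits in \eqref{e:proj} shows that, on $I\setminus\{0\}$, the process $N_-Y_-G\Phi$ is the predictable projection of $t\mapsto\int_{[t,\infty)}\Phi\,dJ$. Since $J$ is predictable,
\[
\beta(N_-Y_-S^j)=E^{x_0}\Big[\iint_{r\geq t}\sum_{A\in\cP_j}\chf_A(X_{t-})\chf_A(X_{r-})\,dJ_r\,dJ_t\Big].
\]
By part (1) and dominated convergence, this decreases to
\[
E^{x_0}\Big[\iint_{r\geq t}\chf_{\{X_r=X_t\}}\,dJ_r\,dJ_t\Big]\qquad\text{as }j\to\infty.
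\]

The region $r>t$ contributes nothing. To see this, write $\int\varphi(t)\,dJ_t=\int_0^\infty\varphi(T_a)\chf_{\{T_a<\infty\}}\,da$, where $T_a:=\inf\{t:J_t\geq a\}$. By the strong Markov property and the polarity of points, $X$ a.s.\ does not visit $X_{T_a}$ after time $T_a$ on $\{X_{T_a}\in\bfE\}$. The limit therefore equals $\beta(\Delta J)$.

By \eqref{e:N}, $\Delta J=Y_-(N_--N)<N_-Y_-$ on $I\cap D_\delta$. Hence $\beta(N_-Y_-S^j)<\beta(N_-Y_-)$ for large $j$, and so $\beta$ charges $\{S^j<1\}$. Consequently there are $A\in\cP_j$ and $\eta<1$ such that $\beta$ charges
\[
W:=D_\delta\cap\{X_-\in A\}\cap\big\{G\big(\chf_{D_\delta}\chf_A(X_-)\big)\leq\eta\big\}.
\]
Then $\chf_W\in\cH_\delta$, and $G\chf_W\leq\eta$ on $W$ by the positivity of $G$. Finally, $\beta$ charges $W\cap(0,\tau_n]$ for some $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.
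\bibitem{BE} P.~Bank and N.~El Karoui, \emph{A stochastic representation theorem with applications to optimization and obstacle problems}, Ann. Probab. 32 (2004), 1030--1067.
\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.
\bibitem{Cetin} U.~\c{C}etin, \emph{Minimal subharmonic functions and related integral representations}, Electron. J. Probab., doi:10.1214/23-EJP1065. Numbering follows arXiv:2209.01898.
\bibitem{CNP} P.~Cheridito, A.~Nikeghbali and E.~Platen, \emph{Processes of class Sigma, last passage times and drawdowns}, arXiv:0910.5493.
\bibitem{CJPS} E.~\c{C}inlar, J.~Jacod, P.~Protter and M.~J. Sharpe, \emph{Semimartingales and Markov processes}, Z. Wahrsch. Verw. Gebiete 54 (1980), 161--219.
\bibitem{DM} C.~Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential C}, North-Holland, 1988.
\bibitem{Duncan} R.~Duncan, \emph{Integral representation of excessive functions of a Markov process}, Pacific J. Math. 39 (1971), 125--144.
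\bibitem{Dynkin63} E.~B. Dynkin, \emph{The optimum choice of the instant for stopping a Markov process}, Soviet Math. Dokl. 4 (1963), 627--629.
\bibitem{Dynkin72} E.~B. Dynkin, \emph{Integral representation of excessive measures and excessive functions}, Russian Math. Surveys 27 (1972), no.~1, 43--84.
\bibitem{Dynkin78} E.~B. Dynkin, \emph{Sufficient statistics and extreme points}, Ann. Probab. 6 (1978), 705--730.
\bibitem{EKF} M.~El Kadiri and B.~Fuglede, \emph{Martin boundary of a fine domain and a Fatou--Na\"im--Doob theorem for finely superharmonic functions}, arXiv:1403.0857.
\bibitem{EF} N.~El Karoui and H.~F\"ollmer, \emph{A non-linear Riesz representation in probabilistic potential theory}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 269--283.
\bibitem{ELM} N.~El Karoui, J.-P. Lepeltier and A.~Millet, \emph{A probabilistic approach to the reduite in optimal stopping}, Probab. Math. Statist. 13 (1992), 97--121.
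\bibitem{EMM} F.~Eyi Obiang, P.~J. Mbenangoye and O.~Moutsinga, \emph{Characterization of a new class of stochastic processes including all known extensions of the class $(\Sigma)$}, arXiv:2108.11984.
\bibitem{FK} H.~F\"ollmer and T.~Knispel, \emph{Potentials of a Markov process are expected suprema}, ESAIM Probab. Stat. 11 (2007), 89--101.
\bibitem{IW} K.~It\^o and S.~Watanabe, \emph{Transformation of Markov processes by multiplicative functionals}, Ann. Inst. Fourier 15 (1965), 13--30.
\bibitem{NN} J.~Najnudel and A.~Nikeghbali, \emph{A remarkable $\sigma$-finite measure associated with last passage times and penalisation problems}, arXiv:0912.1693.
\bibitem{Nik} A.~Nikeghbali, \emph{A class of remarkable submartingales}, Stochastic Process. Appl. 116 (2006), 917--938.
\bibitem{Sharpe} M.~Sharpe, \emph{General Theory of Markov Processes}, Academic Press, 1988.
\end{thebibliography}
\end{document}
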